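\documentclass[10pt,letterpaper]{article}

\usepackage{microtype}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{question}[theo]{Question}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\dt}{\mathsf{dt}}
\newcommand{\Ada}{\mathsf{Ada}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Oracle}{\mathcal{O}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\lo}{\mathcal{L}}

\title{Adaptivity vs Postselection: A Complete Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

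\begin{document}
\maketitle

\begin{abstract}
We ask for which problems $f$ a computer with postselection can answer adaptive queries to $f$. Chen (ISAAC 2016) proved that, in query complexity, both $f$ and $\neg f$ must have efficient {\em small bounded-error} algorithms, and he asked for a characterization. We give one, in both the classical and the quantum case.

The missing parameter is the {\em spread} $\theta\in(0,1]$ of a small bounded-error algorithm, which measures how much its acceptance probability varies over the $1$-inputs. If spread $\theta$ costs $T$ for $f$ and $\neg f$, then the cost of depth-$d$ adaptivity lies between $\frac{\theta}{4}\min(T,(1+\theta)^d)$ and $\poly(d)\cdot T^2(1+\theta)^d$. Chen's lower bound is the case $\theta=1$. It follows that adaptive queries can be simulated if and only if every inverse-polynomial spread can be achieved efficiently.

Every growth rate between $1$ and $2$ occurs, so Chen's condition is not sufficient. In particular, $\cl{P}^{\cl{SBP}\cap\cl{coNP}}\not\subseteq\cl{PP}$ relative to an oracle. The characterization also holds for the circuit complexity of an unrelativized language $L$, when only the machine asking the queries is a black box. Classically, the condition then becomes $L\in\cl{NP}/\poly\cap\cl{coNP}/\poly$.
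\end{abstract}

\section{Introduction}

\subsection{Background}

An algorithm with postselection may declare failure, and it is judged only on the runs that do not fail. In polynomial time this gives the classes $\cl{PostBPP}$~\cite{HHT} and $\cl{PostBQP}=\cl{PP}$~\cite{Aar}. Both handle {\em non-adaptive} queries to their own languages, by solving all the queries and postselecting on all the successes (see also~\cite{FR}). {\em Adaptive} queries are harder: Beigel~\cite{Bei} gave an oracle relative to which $\cl{P}^{\cl{NP}}\not\subseteq\cl{PP}$.

The natural simulation guesses the answers and postselects on verifying them. It can fail because a wrong guess leads to different later queries. If those are much more likely to survive postselection, the wrong branch outweighs the right one. Chen~\cite{Chen} asked for which problems this difficulty can be overcome.

\subsection{The question in query complexity}

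Let $f:D\to\{0,1\}$ with $D\subseteq\{0,1\}^M$ be a partial function. Throughout, we exclude the trivial case of constant $f$, and logarithms are in base $2$.

\begin{defi}[Adaptive Construction~\cite{Chen}]
Let $D_0:=D$ and $D_d:=D\times D_{d-1}\times D_{d-1}$. Define $\Ada_{f,d}:D_d\to\{0,1\}$ by
$$
\Ada_{f,0}:=f,\qquad \Ada_{f,d}(w,x_0,x_1):=\Ada_{f,d-1}(x_{f(w)}).
$$
For a family $\mathbf f$ of partial functions, let $\Ada_{\mathbf f}:=\{\Ada_{f,d}: f\in\mathbf f,\ d\in\mathbb N\}$.
\end{defi}

So an input is a binary tree with an instance of $f$ at each node. A query class $\mathcal C^{\dt}$ consists of the families whose $\mathcal C$-cost is polylogarithmic in the input length. For $\Ada_{\mathbf f}$ this means cost $\poly(d+\log M)$.

\begin{question}[{\cite[Question 1.3]{Chen}}]\label{ques}
Which families $\mathbf f$ satisfy $\Ada_{\mathbf f}\in\cl{PostBQP}^{\dt}$, and which satisfy $\Ada_{\mathbf f}\in\cl{PostBPP}^{\dt}$?
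\end{question}

The main theorems of~\cite{Chen} give the necessary conditions $\mathbf f\in\cl{SBQP}^{\dt}\cap\cl{coSBQP}^{\dt}$ and $\mathbf f\in\cl{SBP}^{\dt}\cap\cl{coSBP}^{\dt}$, respectively. Quantitatively, if $f$ or $\neg f$ has small bounded-error cost above $T$, then $\Ada_{f,d}$ has postselection cost $\Omega(\min(T,2^d))$.\footnote{The quantum bound is stated there for $\cl{PP}^{\dt}$ and one-sided low-weight approximate degree, which define the same classes.}

\subsection{Our results}

We answer Question~\ref{ques} by adding one parameter to the notion of a small bounded-error algorithm.

\begin{defi}[Spread]\label{defi:spread}
For an algorithm with acceptance probability $p$ and a partial function $f$, let
$$
s:=\max_{f(x)=0}p(x),\qquad c:=\min_{f(x)=1}p(x),\qquad t:=\max_{f(x)=1}p(x).
$$
It is a {\em small bounded-error} algorithm for $f$ if $c>0$ and $c\ge 2s$. Its {\em cost} is its number of queries plus $\log(1/c)$. It has {\em spread at most} $\theta\in(0,1]$ if also
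$$
c\ge s^{\theta}t^{1-\theta}.
$$
We write $\cl{SBQP}^{\dt}_\theta(f)$ and $\cl{SBP}^{\dt}_\theta(f)$ for the least cost of such a quantum or randomized algorithm.
\end{defi}

On a logarithmic scale, the condition says that $[c,t]$ takes up at most a $\theta$ fraction of $[s,t]$. It is automatic for $\theta=1$, where we drop the subscript and get the usual classes. It also holds for every $\theta$ when $s=0$, as for a nondeterministic algorithm. A bounded-error algorithm reaches spread $\theta$ after $O(1/\theta)$ repetitions and a majority vote.

Let $\AND_k\circ g$ denote the conjunction of $k$ instances of $g$, all promised to lie in the domain.

\begin{theo}[Quantum Case]\label{theo:quantum}
For a family $\mathbf f$ of partial functions, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Ada_{\mathbf f}\in\cl{PostBQP}^{\dt}$ $(=\cl{PP}^{\dt})$.
\item[(ii)] $\cl{SBQP}^{\dt}_{1/k}(g)\le\poly(k+\log M)$ for all $f\in\mathbf f$, $g\in\{f,\neg f\}$ and $k\ge2$.
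\item[(iii)] $\cl{SBQP}^{\dt}(\AND_k\circ g)\le\poly(k+\log M)$ for all $f\in\mathbf f$, $g\in\{f,\neg f\}$ and $k\ge2$.
\end{enumerate}
\end{theo}

\begin{theo}[Classical Case]\label{theo:classical}
The same three conditions are equivalent with $\cl{PostBPP}^{\dt}$ and $\cl{SBP}^{\dt}$ in place of $\cl{PostBQP}^{\dt}$ and $\cl{SBQP}^{\dt}$.
\end{theo}

The two cases have the same proof. From now on $(\Post,\SB_\theta)$ stands for either $(\cl{PostBQP}^{\dt},\cl{SBQP}^{\dt}_\theta)$ or $(\cl{PostBPP}^{\dt},\cl{SBP}^{\dt}_\theta)$, and
$$
T_\theta(f):=\max(\SB_\theta(f),\SB_\theta(\neg f)).
$$
Behind the characterization is a quantitative theorem, with the same exponential on both sides.

\begin{theo}\label{theo:main}
For every partial function $f$, every $d\ge1$ and every $\theta\in(0,1]$,
$$
\frac{\theta}{4}\cdot\min\big(T_\theta(f),(1+\theta)^d\big)\ \le\ \Post(\Ada_{f,d})\ \le\ O(d^2\log 2d)\cdot T_\theta(f)^2\cdot(1+\theta)^d .
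$$
\end{theo}

This determines the cost of adaptivity up to a polynomial, for every function and every depth, in terms of algorithms for a single instance of $f$.

\begin{cor}\label{cor:all}
For $d\ge1$, let $\Phi$ be the smaller of $2^d+\Post(f)$ and $\inf_\theta\big((1+\theta)^d+T_\theta(f)\big)$. Then
$$
\Phi/(12d)\le\Post(\Ada_{f,d})\le O(d^3\Phi^3).
$$
\end{cor}

All the growth rates in Theorem~\ref{theo:main} occur, even for functions that satisfy Chen's condition. So the converses of both of his theorems are false.

\begin{theo}\label{theo:rates}
For every $\theta\in(0,1)$ there is a family $\{f_n\}\in\cl{SBP}^{\dt}\cap\cl{coNP}^{\dt}$, with $f_n$ on $2n^2$ bits, such that if $d=\omega(\log\log n)$ and $d=o(\log n)$, then both $\cl{PostBQP}^{\dt}(\Ada_{f_n,d})$ and $\cl{PostBPP}^{\dt}(\Ada_{f_n,d})$ are $(1+\theta+o(1))^d$.
\end{theo}

\subsection{Applications in oracle separations}

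\begin{theo}\label{theo:oracle}
There are an oracle $\Oracle$ and a language $L\in\cl{SBP}^{\Oracle}\cap\cl{coNP}^{\Oracle}$ such that $\cl{P}^{L}\not\subseteq\cl{PP}^{\Oracle}$.
\end{theo}

Since $\cl{SBP}\subseteq\cl{AM}$~\cite{BGM}, the class $\cl{P}^{\cl{SBP}\cap\cl{coNP}}$ lies in both $\cl{P}^{\cl{NP}}$ and $\cl{AM}\cap\cl{coAM}$. Hence Theorem~\ref{theo:oracle} strengthens the separations of these two classes from $\cl{PP}$, due to Beigel~\cite{Bei} and Vereshchagin~\cite{Ver}. One cannot replace $\cl{SBP}$ by its subclass $\cl{MA}$, because $\cl{P}^{\cl{MA}\cap\cl{coMA}}\subseteq\cl{MA}\subseteq\cl{PP}$ relative to every oracle.

\subsection{Applications to unrelativized languages}

Question~\ref{ques} models the problem of deciding when $\cl{P}^L$ is contained in a postselection class. It treats both $L$ and the machine asking the queries as black boxes. We can remove the first restriction. Let $L_n$ be the characteristic function of $L$ on $\{0,1\}^n$. We now charge for {\em circuit size}, and a circuit for $\Ada_{L_n,d}$ reads the tree through query gates. It can therefore read whole instances and use any property of $L$.

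\begin{theo}\label{theo:circuits}
For every language $L$, and for either classical or quantum circuits, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Ada_{L_n,d}$ has postselection circuits of size $\poly(n+d)$.
\item[(ii)] $L_n$ and $\neg L_n$ have small bounded-error circuits of spread at most $1/k$ and size $\poly(n+k)$.
\item[(iii)] $\AND_k\circ L_n$ and $\AND_k\circ\neg L_n$ have small bounded-error circuits of size $\poly(n+k)$.
\end{enumerate}
For classical circuits, they hold if and only if $L\in\cl{NP}/\poly\cap\cl{coNP}/\poly$.
\end{theo}

The proof needs arbitrary trees. We do not characterize the languages for which only the trees generated in polynomial time can be evaluated.

\subsection{Applications in hardness amplification for polynomial approximation}

Let $\deg_\theta(f)$ be the least degree of a real polynomial $p$, non-negative on $D$, whose values $s,c,t$ from Definition~\ref{defi:spread} satisfy $c>0$, $c\ge2s$ and $c\ge s^\theta t^{1-\theta}$. For $\theta=1$ this is the one-sided approximate degree.

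\begin{theo}\label{theo:ampl}
Suppose $\deg_\theta(f)>T$ or $\deg_\theta(\neg f)>T$. Then every polynomial that approximates $\Ada_{f,d}$ on its domain to error $1/2-2^{-\theta(1+\theta)^d/3}$ has degree greater than $\theta T/5$.
\end{theo}

\paragraph*{Comparison with previous results}

\begin{itemize}
\item Our lower bound builds on Chen's use of the minimax theorem and of restrictions to subtrees~\cite{Chen}. He compares $0$-inputs with $1$-inputs. We compare inputs of high and of low success probability, whatever their values. The implication (i)$\Rightarrow$(iii) of Theorems~\ref{theo:quantum} and~\ref{theo:classical} can also be obtained by applying his theorems to $\AND_k\circ g$.

\item The amplification theorems of~\cite{BT,She,Tha,Chen} start from large one-sided approximate degree. Theorem~\ref{theo:ampl} applies even to some functions whose one-sided degree is $1$ on both sides (Lemma~\ref{lm:cac}). Bouland et al.~\cite{BCHTV} need only large approximate degree, and they obtain large threshold degree. But their amplifier, gapped majority, has linear deterministic query complexity, so it does not model deterministic adaptive queries.

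\item Relative to oracles, neither $\cl{SBP}$~\cite{GLMWZ} nor $\cl{SBQP}$~\cite{AKKT} is closed under intersection. Condition (iii) connects this phenomenon with adaptivity, and like~\cite{AKKT} we take our examples from approximate counting.

\item Morimae and Nishimura~\cite{MN} characterized $\cl{AWPP}$ and $\cl{APP}$ by postselection on an event whose probability is almost exactly prescribed. Small spread is a weaker requirement of a similar kind. It allows the probability to vary by an exponential factor.
\end{itemize}

\subsection{Paper organization}

After the preliminaries in Section~\ref{sec:pre}, Section~\ref{sec:char} proves the characterization and Corollary~\ref{cor:all}, assuming Theorem~\ref{theo:main}. Section~\ref{sec:lower} proves the lower bound of that theorem together with Theorem~\ref{theo:ampl}, and Section~\ref{sec:upper} proves the upper bound. Theorems~\ref{theo:rates} and~\ref{theo:circuits} are proved in Sections~\ref{sec:rates} and~\ref{sec:circuits}. The oracle is constructed in the appendix.

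\section{Preliminaries}\label{sec:pre}

\subsection{Query algorithms and postselection}

An {\em algorithm} is a randomized query algorithm in the classical case and a quantum one in the quantum case. Queries are counted in the worst case. We only mix algorithms at random, run them independently, and fix parts of their inputs. The {\em $r$-th power} of an algorithm runs it $r$ times and accepts if all runs accept. This raises $s,c,t$ to the power $r$ and preserves the inequality $c\ge s^\theta t^{1-\theta}$.

For a fixed input length, the tables of output probabilities of $q$-query algorithms form a compact convex set. Classically it is a polytope, and quantumly this follows from the semidefinite description in~\cite{BSS}. When a distribution appears as an argument of a function, we mean the expectation, with different arguments drawn independently.

\begin{defi}
A {\em postselection algorithm} for a partial function $F$ outputs $0$, $1$ or a failure symbol. On each $z$ in the domain, it outputs $F(z)$ with some probability $\sigma(z)>0$, and it outputs $1-F(z)$ with probability at most $\sigma(z)/2$. Its cost is its number of queries plus $\log(1/\min_z\sigma(z))$, and $\Post(F)$ is the least such cost.
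\end{defi}

In~\cite{Chen} the probability of not failing is used in place of $\sigma$, which changes the cost by less than $1$.

\subsection{Normalized tests}

Call a function $u$ from the domain to $[0,1]$ {\em $C$-cheap} if $2^{-C}u$ is the acceptance probability, on the domain, of an algorithm with at most $C$ queries. A $C$-cheap function is $C'$-cheap for all $C'\ge C$. The $C$-cheap functions are closed under non-negative combinations whose coefficients sum to at most $1$. The product of a $C$-cheap and a $C'$-cheap function is $(C+C')$-cheap.

\begin{lem}\label{lm:test}
If $\SB_\theta(g)\le T$ and $m\ge1$, then there is a $2mT$-cheap function $a$ with $a\ge2^{-\theta m-2T}$ on $g^{-1}(1)$ and $a\le2^{-m}$ on $g^{-1}(0)$.
\end{lem}

\begin{proof}
Let $p,s,c,t$ belong to the given algorithm, so that $t\ge c\ge2^{-T}$ and $T\ge1$. If $s=0$, let $r:=1$. Otherwise let $\gamma:=\log(t/s)\ge1$ and $r:=\lceil m/\gamma\rceil$, and note that $c/t\ge2^{-\theta\gamma}$. In both cases
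$$
r\le2m,\qquad (s/t)^r\le2^{-m},\qquad (c/t)^{r-1}\ge2^{-\theta m}.
$$
Let $\tau$ be the power of two in $[t^r,2t^r)$, and set $a:=p^r/\tau$. Then $a\le2^{-m}$ on $0$-inputs, and $1\ge a\ge\frac12\cdot2^{-T}\cdot2^{-\theta m}$ on $1$-inputs. To accept with probability $2^{-2mT}a$, run the $r$-th power and also require heads from a coin of bias $2^{-2mT}/\tau\le1$.
\end{proof}

\section{Proof for the characterization}\label{sec:char}

We first derive the characterization from Theorem~\ref{theo:main}.

\begin{proofof}{Theorems~\ref{theo:quantum} and~\ref{theo:classical}}
{\bf (i)$\Rightarrow$(ii).} We have $\Post(\Ada_{f,d})\le\poly(d+\log M)$ and $(1+1/k)^d\ge2^{d/k}$. So some $d=O(k\log(k+\log M))$ satisfies $(1+1/k)^d>4k\cdot\Post(\Ada_{f,d})$. Theorem~\ref{theo:main} then gives $T_{1/k}(f)\le4k\cdot\Post(\Ada_{f,d})\le\poly(k+\log M)$.

{\bf (ii)$\Rightarrow$(iii).} Let $T:=\lceil T_{1/(2k)}(f)\rceil$ and $m:=4k(T+1)$. Lemma~\ref{lm:test} gives a test $a_b$ for each claim ``$f(w)=b$''. Given any $k$ such claims, the product of their tests is $2kmT$-cheap, and it is
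\begin{equation}\label{eq:claims}
\text{at least }2^{-m/2-2kT}=2^{2k-m}\text{ if all the claims are true, and at most }2^{-m}\text{ otherwise.}
\end{equation}
This gives (iii).

{\bf (ii)$\Rightarrow$(i).} Take $k=d+1$. Guess uniformly the $k$ values of $f$ on the evaluation path, and run the corresponding tests along the guessed path. Output the last guess if all the tests accept, and fail otherwise. By~\eqref{eq:claims}, the true sequence is at least $2^k$ times as likely to survive as all the others together. The cost is $\poly(d+\log M)$.

{\bf (iii)$\Rightarrow$(ii).} Choose $m=O(k\log(k+\log M))$ such that $K:=\SB(\AND_m\circ g)$ satisfies $K+1<(1-1/k)^{-m}$. Let an optimal algorithm make $q$ queries and have least acceptance probability $c$ on $1$-inputs.

For $0\le j\le m$, let $\mathcal W_j$ be the set of acceptance probabilities $p:D^j\to[0,1]$ of $q$-query algorithms with $p\ge c$ on $g^{-1}(1)^j$ and $p\le c/2$ elsewhere. Fixing the last block to a $1$-input maps $\mathcal W_j$ into $\mathcal W_{j-1}$, so all these sets are non-empty. Let
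$$
t_j:=\min_{p\in\mathcal W_j}\max_x p(x),\qquad \psi_j:=\log(2t_j/c)\in[1,K+1].
$$
By the choice of $m$, some $j\ge1$ has $\psi_{j-1}\ge(1-1/k)\psi_j$. This says that $t_{j-1}\ge(c/2)^{1/k}t_j^{1-1/k}$.

By the minimax theorem, there is a distribution $\mu$ on $D^{j-1}$ with $p(\mu)\ge t_{j-1}$ for all $p\in\mathcal W_{j-1}$. Take $p\in\mathcal W_j$ attaining $t_j$. The acceptance probability $w\mapsto p(\mu,w)$ lies in $[t_{j-1},t_j]$ when $g(w)=1$, and it is at most $c/2\le t_{j-1}/2$ when $g(w)=0$. Hence $\SB_{1/k}(g)\le K$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:all}}
Let $K:=\Post(\Ada_{f,d})\ge\Post(f)\ge1$. If $2^d\le8dK$, then $\Phi\le9dK$. Otherwise choose $\theta\in(0,1)$ with $(1+\theta)^d=8dK$. Then $\theta\ge1/d$, so $\frac\theta4(1+\theta)^d>K$. Theorem~\ref{theo:main} gives $T_\theta(f)\le4dK$, and hence $\Phi\le12dK$.

For the upper bound, by Theorem~\ref{theo:main} it suffices to show $K\le2^{d+1}\ell\cdot\Post(f)$ with $\ell:=\lceil\log(3d+3)\rceil$. Run the algorithm for $f$ at every node $\ell$ times, and fail unless at each node all $\ell$ runs return the same bit. Conditioned on not failing, each node is wrong with probability at most $2^{-\ell}$. So the $d+1$ nodes of the evaluation path are all right with probability at least $2/3$.
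\end{proofof}

\section{Proof for the lower bound}\label{sec:lower}

Fix an optimal postselection algorithm for $\Ada_{f,d}$. Let it make $q$ queries and be correct with probability at least $\alpha$ on each input, where $K:=\Post(\Ada_{f,d})=q+\log(1/\alpha)$.

\subsection{Existence of the hard distributions}

Call $\sigma:D_i\to[\alpha,1]$ {\em valid at depth $i$} if it is the probability of a correct output for some $q$-query postselection algorithm for $\Ada_{f,i}$. The valid functions form a compact convex set. If $\sigma(w,x_0,x_1)$ is valid at depth $i+1$, then fixing $w$ and $x_{1-f(w)}$ leaves a function of $x_{f(w)}$ that is valid at depth $i$. So for $0\le i\le d$ we may define
$$
\lambda_i:=\min_{\sigma\text{ valid at depth }i}\ \log\frac{\max_z\sigma(z)}{\min_z\sigma(z)}\ \in\ [0,\log(1/\alpha)].
$$

\begin{lem}\label{lm:dist}
For $0\le i\le d$ there are distributions $\hi_i$ and $\lo_i$ on $D_i$ such that $\sigma(\hi_i)\ge2^{\lambda_i}\sigma(\lo_i)$ for every $\sigma$ valid at depth $i$.
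\end{lem}

\begin{proof}
Each valid $\sigma$ has a pair $(z,z')$ with $\sigma(z)-2^{\lambda_i}\sigma(z')\ge0$. This expression is linear in $\sigma$. By the minimax theorem, one distribution on pairs makes its expectation non-negative for all valid $\sigma$. Take the two marginals.
\end{proof}

\subsection{Proof for the lower bound in Theorem~\ref{theo:main}}

The key lemma turns a level at which $\lambda_i$ grows slowly into an algorithm of small spread.

\begin{lem}\label{lm:extract}
Let $g\in\{f,\neg f\}$ and $0\le i<d$. For each of the following two lines, there are a $q$-query algorithm and a number $a\ge\alpha$ such that the values $s,c,t$ of the algorithm with respect to $g$ satisfy that line:
\begin{align}
c&\ge a, & t&\le2^{\lambda_0}a, & s&\le2^{\lambda_0-1}a;\label{eq:base}\\
c&\ge2^{\lambda_i}a, & t&\le2^{\lambda_{i+1}}a, & s&\le2^{\lambda_{i+1}-\lambda_i}a.\label{eq:step}
\end{align}
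\end{lem}

We show that it implies the lower bound before proving it.

\begin{proofof}{the lower bound in Theorem~\ref{theo:main}}
Let $r:=\lceil3/\theta\rceil\le4/\theta$. If $T_\theta(f)\le rK$, we are done. Otherwise pick $g\in\{f,\neg f\}$ with $\SB_\theta(g)>rK$.

No algorithm from Lemma~\ref{lm:extract} can satisfy both $c\ge2^{1/r}s$ and $c\ge s^\theta t^{1-\theta}$, since its $r$-th power would give $\SB_\theta(g)\le rK$. Under~\eqref{eq:base}, the first inequality holds if $\lambda_0\le1-1/r$, and the second holds if $\lambda_0\le\theta$. Under~\eqref{eq:step}, the first holds if $\lambda_{i+1}\le2\lambda_i-1/r$, and the second holds if $\lambda_{i+1}\le(1+\theta)\lambda_i$. Therefore
$$
\lambda_0>\min(1-1/r,\ \theta),\qquad \lambda_{i+1}>\min\big(2\lambda_i-1/r,\ (1+\theta)\lambda_i\big).
$$
As $1/r\le\theta/3$, the first bound gives $\lambda_0-1/r>\theta/3$. The second then gives $\lambda_{i+1}-1/r>(1+\theta)(\lambda_i-1/r)>0$ by induction. Hence
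\begin{equation}\label{eq:growth}
\log(1/\alpha)\ge\lambda_d>\frac\theta3(1+\theta)^d,
\end{equation}
and $K$ is at least the left side.
\end{proofof}

\subsection{Proof for Lemma~\ref{lm:extract}}

\begin{proofof}{Lemma~\ref{lm:extract}}
For~\eqref{eq:base}, take a valid $\sigma$ attaining $\lambda_0$ and let $a:=\min\sigma$. Run its algorithm, and accept if the output is $1$ (for $g=f$) or $0$ (for $g=\neg f$). The acceptance probability equals $\sigma$ on $g^{-1}(1)$ and is at most $\sigma/2$ on $g^{-1}(0)$.

For~\eqref{eq:step}, let $g=f$. The case $g=\neg f$ follows by exchanging the two subtrees.

{\bf The algorithm.} Take a valid $\sigma$ attaining $\lambda_{i+1}$ and let $a:=\min\sigma$, so that $a\le\sigma\le2^{\lambda_{i+1}}a$. On input $w$, draw $x_0\sim\lo_i$ and $x_1\sim\hi_i$. Run the algorithm of $\sigma$ on $(w,x_0,x_1)$, and accept if it outputs $\Ada_{f,i}(x_1)$. The correct bit is always the more likely one, so the acceptance probability satisfies
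\begin{equation}\label{eq:p}
p(w)\le\sigma(w,\lo_i,\hi_i),\quad\text{with equality when }f(w)=1.
\end{equation}
In particular $t\le2^{\lambda_{i+1}}a$.

{\bf The case $f(w)=1$.} For each $x_0$, the function $\sigma(w,x_0,\cdot)$ is valid at depth $i$. By Lemma~\ref{lm:dist},
$$
p(w)=\sigma(w,\lo_i,\hi_i)\ge2^{\lambda_i}\sigma(w,\lo_i,\lo_i)\ge2^{\lambda_i}a.
$$

{\bf The case $f(w)=0$.} For each $x_1$, the function $\sigma(w,\cdot,x_1)$ is valid at depth $i$. By Lemma~\ref{lm:dist},
\[
p(w)\le\sigma(w,\lo_i,\hi_i)\le2^{-\lambda_i}\sigma(w,\hi_i,\hi_i)\le2^{\lambda_{i+1}-\lambda_i}a.\qedhere
\]
\end{proofof}

\subsection{Application in hardness amplification}

\begin{proofof}{Theorem~\ref{theo:ampl}}
Suppose an approximation of degree $q\le\theta T/5$ exists, and let $\alpha:=2^{-\theta(1+\theta)^d/3}$. Now call $\sigma:D_i\to[\alpha,1]$ valid if $\sigma=(2\Ada_{f,i}-1)\cdot P$ on $D_i$ for a polynomial $P$ of degree at most $q$. The approximation minus $1/2$ gives a valid function at depth $d$. The valid functions again form compact convex sets closed under the same restrictions. So we define $\lambda_i$ as before, and Lemma~\ref{lm:dist} holds.

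Lemma~\ref{lm:extract} also holds, with $|p|$ in place of the acceptance probability, for a polynomial $p$ of degree at most $q$. We check this for $g=f$, the other case being symmetric. For~\eqref{eq:step}, let
$$
p(w):=\Ex_{x_0\sim\lo_i,\,x_1\sim\hi_i}\big[(2\Ada_{f,i}(x_1)-1)\cdot P(w,x_0,x_1)\big].
$$
Then $|p|$ satisfies~\eqref{eq:p}, which is all that the proof used. For~\eqref{eq:base}, let $\rho:=2^{\lambda_0}$, so that $a\le|P|\le\rho a$, and take $p:=(P+\rho a)/(1+\rho)$. It lies in $[a,\rho a]$ on $1$-inputs, and in $[0,\frac{\rho-1}{\rho+1}a]\subseteq[0,\rho a/2]$ on $0$-inputs.

Let $r$ be an even integer in $[3/\theta,5/\theta]$, and pick $g$ with $\deg_\theta(g)>T$. Then $|p|^r$ is a polynomial of degree at most $T$, so the derivation of~\eqref{eq:growth} applies. This contradicts the choice of $\alpha$.
\end{proofof}

\section{Proof for the upper bound}\label{sec:upper}

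The algorithm of Section~\ref{sec:char} follows a single path. To reach the base $1+\theta$, we give it a choice. After guessing a branch, it may either pass a test for the guess or successfully evaluate the other branch as well. The second option protects a right guess whose subtree rarely succeeds. It could lead to $2^d$ recursive calls, so we make expensive runs exponentially unlikely and discard them at the end.

\begin{proofof}{the upper bound in Theorem~\ref{theo:main}}
Let
$$
T:=T_\theta(f),\qquad \eta:=\frac1{2dT},\qquad \ell:=\lceil\log(8d+4)\rceil,\qquad \delta:=2^{-\ell}.
$$
Define $m_0:=8\ell T$ and $m_{i+1}:=(1+\theta+1/d)\,m_i+8\ell T$. Since $(1+\theta+1/d)^d\le3(1+\theta)^d$, we have $m_d=O(d\ell T(1+\theta)^d)$.

Call a function {\em tame} if it is a finite sum
\begin{equation}\label{eq:tame}
\sum_j\beta_j\,2^{-\eta C_j}u_j,\qquad\text{where }\beta_j\ge0,\ \sum_j\beta_j\le1,\text{ and }u_j\text{ is }C_j\text{-cheap}.
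\end{equation}
Products and averages of tame functions are tame.

{\bf The ingredients.} Apply Lemma~\ref{lm:test} with $m=m_i$ to $f$ and to $\neg f$, and multiply by $2^{-2\eta m_iT}=2^{-m_i/d}$. This gives tame functions $a^i_1$ and $a^i_0$ with
$$
a^i_{f(w)}(w)\ge2^{-(\theta+1/d)m_i-2T},\qquad a^i_{1-f(w)}(w)\le2^{-m_i}.
$$
Next, let $p$ and $c$ belong to a small bounded-error algorithm for $f$ of cost at most $T$. Set $R_1:=\delta p^{2\ell}$, and let $R_0$ be the constant $\delta^2c^{2\ell}$. Both are tame, because $p^{2\ell}$ is $2\ell T$-cheap and $\delta\le2^{-2\eta\ell T}$. As $p\ge c$ on $1$-inputs and $p\le c/2$ on $0$-inputs,
$$
R_{f(w)}(w)\ge2^{-4\ell T},\qquad R_{1-f(w)}(w)\le\delta R_{f(w)}(w).
$$

{\bf The construction.} We define a weight $U^i_e$ on $D_i$ for each output $e\in\{0,1\}$, and write $S^i:=(U^i_0+U^i_1)/2$. Let $U^0_e:=R_e$ and
$$
U^{i+1}_e(w,x_0,x_1):=\frac14\sum_{b\in\{0,1\}}R_b(w)\,U^i_e(x_b)\,\big(a^i_b(w)+S^i(x_{1-b})\big).
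$$
By induction, this is an average of four products of tame functions, so it is tame.

{\bf The analysis.} We claim that for every $z\in D_i$,
\begin{equation}\label{eq:inv}
S^i(z)\ge2^{-m_i}\qquad\text{and}\qquad U^i_{1-\Ada_{f,i}(z)}(z)\le(4i+2)\,\delta\,S^i(z).
\end{equation}
For $i=0$ this follows from the bounds on $R_0$ and $R_1$. For the induction step, let $z=(w,x_0,x_1)$, $b:=f(w)$, $X:=S^i(x_b)$ and $Y:=S^i(x_{1-b})$. Then $S^{i+1}(z)=G+W$, where
$$
G:=\tfrac14R_b(w)\,X\,(a^i_b(w)+Y),\qquad W:=\tfrac14R_{1-b}(w)\,Y\,(a^i_{1-b}(w)+X)
$$
come from the right and the wrong guess. First,
$$
G\ge\tfrac14\cdot2^{-4\ell T}\cdot2^{-m_i}\cdot2^{-(\theta+1/d)m_i-2T}\ge2^{-m_{i+1}}.
$$
Second, $a^i_{1-b}(w)\le2^{-m_i}\le X$, so
$$
W\le\tfrac14\,\delta R_b(w)\cdot2XY\le2\delta G.
$$
Now consider the weight of the wrong output. By induction, the right guess contributes at most $(4i+2)\delta G$ to it. Since $U^i_e\le2S^i$, the wrong guess contributes at most $2W\le4\delta G$. This proves~\eqref{eq:inv}.

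{\bf The truncation.} By~\eqref{eq:inv} and the choice of $\ell$, at depth $d$ the wrong output has weight at most $S^d/2$. So the right output has weight at least $3S^d/2$.

Let $C:=(m_d+1)/\eta$. Write each $U^d_e$ in the form~\eqref{eq:tame} and delete the terms with $C_j>C$. The remaining function $\widehat U_e$ is $C$-cheap, and the deleted terms sum to at most $2^{-\eta C}\le S^d/2$ on every input. Hence $\widehat U_e\ge S^d\ge2^{-m_d}$ for the right output, and $\widehat U_e\le S^d/2$ for the wrong one.

Finally, pick $e$ uniformly and run the algorithm that accepts with probability $2^{-C}\widehat U_e$. Output $e$ if it accepts, and fail otherwise. This is a postselection algorithm for $\Ada_{f,d}$ of cost at most $2C+m_d+1=O(d^2\ell\,T^2(1+\theta)^d)$.
\end{proofof}

\section{Proof for the growth rates}\label{sec:rates}

Our examples are approximate counting problems whose $0$-inputs come with a certificate. We write $|u|$ for the Hamming weight of $u$.

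\begin{problem}[Certified Approximate Counting]
Let $\theta\in(0,1)$, $n^{1-\theta}\ge2$ and $B:=\lceil n^{2-\theta}\rceil$. For $u,v\in\{0,1\}^{n^2}$, define
$$
\CAC_{n,\theta}(u,v):=\begin{cases}1&\text{if }|u|\ge B\text{ and }|v|=0,\\0&\text{if }|u|\le n\text{ and }|v|\ge1.\end{cases}
$$
\end{problem}

\begin{lem}\label{lm:cac}
For fixed $0<\varphi<\theta<1$, we have $\deg_\varphi(\CAC_{n,\theta})=\Omega(n^{(\theta-\varphi)/4})$. The same bound holds for $\cl{SBQP}^{\dt}_\varphi(\CAC_{n,\theta})$.
\end{lem}

\begin{proofof}{Theorem~\ref{theo:rates}}
Let $f_n:=\CAC_{n,\theta}$. Accepting when a random bit of $u$ is $1$ gives $s=1/n$, $c\ge n^{-\theta}$ and $t=1$ for $f_n$. Accepting when a random bit of $v$ is $1$ gives $s=0$ and $c=n^{-2}$ for $\neg f_n$. So the family is in $\cl{SBP}^{\dt}\cap\cl{coNP}^{\dt}$, and $T_\theta(f_n)=O(\log n)$ even classically. For $d=\omega(\log\log n)$, the upper bound in Theorem~\ref{theo:main} is therefore $(1+\theta+o(1))^d$.

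Now fix any $\varphi\in(0,\theta)$. For $d=o(\log n)$ and large $n$, Lemma~\ref{lm:cac} gives $T_\varphi(f_n)\ge(1+\varphi)^d$ even quantumly. So the cost is at least $\frac\varphi4(1+\varphi)^d$. As $\varphi$ was arbitrary, the theorem follows.
\end{proofof}

We need Markov's inequality: a polynomial $Q$ of degree at most $\Delta$ satisfies $\|Q'\|\le(2\Delta^2/N)\|Q\|$, where $\|\cdot\|$ is the maximum norm on $[0,N]$. We use it in the following standard way (cf.~\cite{NS}).

\begin{lem}\label{lm:markov}
Let $\deg Q\le\Delta$. Suppose every point of $[0,N]$ is within $N/(4\Delta^2)$ of a point of $[0,N]$ at which $|Q|\le H$. Then $|Q^{(j)}(0)|\le2H(2\Delta^2/N)^j$ for all $j\ge0$.
\end{lem}

\begin{proof}
Markov's inequality gives $\|Q\|\le H+\|Q\|/2$, so $\|Q\|\le2H$. Now apply it $j$ more times.
\end{proof}

\begin{proofof}{Lemma~\ref{lm:cac}}
The acceptance probability of a $q$-query quantum algorithm is a polynomial of degree at most $2q$~\cite{BBCMW}, so it suffices to prove the first claim. We bound each Taylor coefficient at two scales and interpolate, in the spirit of Hadamard's three-circles theorem.

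Let $\eta:=(\theta-\varphi)/2$ and $\xi:=\varphi+\eta=\theta-\eta$. Let $p$ be the $\lceil3/\eta\rceil$-th power of an optimal polynomial, and let $\Delta$ be its degree. Its values $s,c,t$ satisfy $(s/t)^\eta\le1/8$, and so
\begin{equation}\label{eq:eighth}
s^\xi t^{1-\xi}=s^\varphi t^{1-\varphi}(s/t)^\eta\le c/8.
\end{equation}
It suffices to show that $8\Delta^2>n^\eta$, so suppose otherwise. By symmetrization~\cite{MP}, the average of $p$ over $|u|=y$ and $|v|=z$ is a polynomial $P(y,z)$ of degree at most $\Delta$. Let $Q(y):=P(y,0)$.

{\bf Step 1: removing the certificate.} Fix $y\in\{0,\dots,n\}$. Then $|P(y,z)|\le s$ for $z=1,\dots,n^2$. Lemma~\ref{lm:markov} with $N=n^2$ and $j=0$ gives $|Q(y)|\le2s$.

{\bf Step 2: two bounds on the coefficients.} By Step 1 and Lemma~\ref{lm:markov} with $N=n$,
$$
|Q^{(j)}(0)|\le4s\,(2\Delta^2/n)^j.
$$
Also $|Q(y)|\le t$ for $y=B,\dots,n^2$, and $B\le2n^{2-\theta}\le n^2/(4\Delta^2)$. So Lemma~\ref{lm:markov} with $N=n^2$ gives
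$$
|Q^{(j)}(0)|\le2t\,(2\Delta^2/n^2)^j.
$$

{\bf Step 3: interpolation.} The geometric mean of these bounds, with weights $\xi$ and $1-\xi$, gives $|Q^{(j)}(0)|\le4s^\xi t^{1-\xi}(2\Delta^2n^{\xi-2})^j$. Moreover $2\Delta^2n^{\xi-2}B\le4\Delta^2n^{-\eta}\le1/2$. By Taylor's formula and~\eqref{eq:eighth},
$$
c\le Q(B)\le4e^{1/2}s^\xi t^{1-\xi}\le7c/8,
$$
which contradicts $c>0$.
\end{proofof}

\section{Proof for unrelativized languages}\label{sec:circuits}

Classical circuits use Boolean gates and fair coins, and quantum circuits use Hadamard, NOT and Toffoli gates. A query gate adds an addressed input bit to a target wire modulo $2$. Size counts both gates and wires. In a circuit of size $S$, every non-zero output probability is at least $2^{-S}$. We ignore the lengths at which $L_n$ is constant.

The new difficulty is that a small circuit may be unable to sample a distribution given by the minimax theorem. Replacing it by a few samples, as in~\cite{LY}, does not preserve exponentially small expectations. We therefore average the {\em logarithms} of probabilities, which corresponds to multiplying the probabilities. This gives a circuit version of Chen's theorem, using his sequence of hybrids.

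\begin{lem}\label{lm:circuit}
Let $G$ be a non-constant function on $\{0,1\}^\ell$. If $\Ada_{G,d}$ has a postselection circuit of size $S\le2^d/4$, then $G$ has a small bounded-error circuit of size $\poly(2^d\ell)$.
\end{lem}

\begin{proof}
Let $h(z)\in[-S,0]$ be the logarithm of the probability that the circuit is correct on $z$. Number the $N:=2^{d+1}-1$ nodes recursively: first the subtree $x_0$, then the root, then the subtree $x_1$. If $G$ equals $1$ at exactly the first $j$ nodes, then the tree evaluates to $j\bmod2$. This follows by induction on $d$, since for $d\ge1$ the root has the even number $2^d$.

A {\em context} $Z$ consists of an index $j\in\{1,\dots,N\}$, a $1$-input at each earlier node, and a $0$-input at each later node. Let $Z[w]$ be the tree with $w$ placed at node $j$. Let $p_Z(w)$ be the probability that the circuit outputs $j\bmod2$ on $Z[w]$. Then
\begin{equation}\label{eq:context}
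p_Z(w)=2^{h(Z[w])}\text{ if }G(w)=1,\qquad p_Z(w)\le2^{h(Z[w])-1}\text{ if }G(w)=0.
\end{equation}

Consider the game in which one player picks $(w_0,w_1)\in G^{-1}(0)\times G^{-1}(1)$, and the other picks $Z$ and receives $h(Z[w_1])-h(Z[w_0])$. Suppose the first player's mixed strategy has marginals $\mu_0$ and $\mu_1$. The second player can choose $j$ uniformly and fill the earlier nodes from $\mu_1$ and the later nodes from $\mu_0$, independently. The expected payoff then telescopes over $j$, so it is at least $-S/N\ge-1/4$. By the minimax theorem, one distribution on contexts earns at least $-1/4$ against every pair.

Draw $r:=64S^2\ell$ contexts from this distribution. By Hoeffding's inequality, their average payoff against a fixed pair is below $-1/2$ with probability at most $e^{-r/(32S^2)}<4^{-\ell}$. So some $Z_1,\dots,Z_r$ have average payoff at least $-1/2$ against all pairs. By~\eqref{eq:context}, the product $p:=\prod_ip_{Z_i}$ satisfies $p(w_1)>0$ and $p(w_1)\ge2^{r/2}p(w_0)$ for all pairs. Hardwiring the contexts gives a circuit of size $\poly(2^d\ell)$ with acceptance probability $p$.
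\end{proof}

\begin{proofof}{Theorem~\ref{theo:circuits}}
Let $g\in\{L_n,\neg L_n\}$.

{\bf (i)$\Rightarrow$(iii).} Let $G:=\AND_k\circ g$. The function $\Ada_{G,d}$ can be computed by $k(d+1)$ adaptive evaluations of $L_n$. Unfold this procedure into an input of $\Ada_{L_n,k(d+1)}$. Each internal node holds the block that is evaluated next. Each leaf holds one of two fixed strings, whose $L_n$-value is the output. A query to this input takes $\poly(n+k+d)$ gates, so $\Ada_{G,d}$ has postselection circuits of size $\poly(n+k+d)$. For some $d=O(\log(n+k))$ this size is at most $2^d/4$, and Lemma~\ref{lm:circuit} applies.

{\bf (iii)$\Rightarrow$(ii).} We may assume $k\ge2$. Choose $m=O(k\log(n+k))$ so that the circuit for $\AND_m\circ g$ has size $S$ with $S+1<(1-\frac1{2k})^{-m}$. Let $p$ and $c$ belong to this circuit, and let $\psi:=\log(2p/c)$, which may be $-\infty$. Then $1\le\psi\le S+1$ on $g^{-1}(1)^m$, and $\psi\le0$ elsewhere. For $0\le j\le m$, define
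$$
\psi_j:=\min_{y\in g^{-1}(1)^{m-j}}\ \max_{x\in(\{0,1\}^n)^j}\psi(x,y)\ \in\ [1,S+1].
$$
Some $j\ge1$ has $\psi_{j-1}\ge(1-\frac1{2k})\psi_j$. Hardwire a $y$ attaining $\psi_j$. On input $w$, draw $x\in(\{0,1\}^n)^{j-1}$ uniformly, run the circuit $r:=2kmn$ times on $(x,w,y)$, and accept if all runs accept.

The acceptance probability is $(c/2)^r\,\Ex_x[2^{r\psi(x,w,y)}]$. If $g(w)=0$, the expectation is at most $1$. If $g(w)=1$, then $\max_x\psi(x,w,y)\in[\psi_{j-1},\psi_j]$. So the expectation is at most $2^{r\psi_j}$ and at least
$$
2^{r\psi_{j-1}-mn}\ge2^{(1-1/k)r\psi_j}\ge2.
$$
Thus we have a small bounded-error circuit of spread at most $1/k$.

{\bf (ii)$\Rightarrow$(i).} Use the algorithm of Section~\ref{sec:char}, with $T$ an integer bounding both the sizes and the costs of the given circuits. The coin in Lemma~\ref{lm:test} then has a bias that is a power of two and at least $2^{-2mT}$. So the algorithm is a circuit of size $\poly(n+d)$.

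{\bf The classical case.} If $L\in\cl{NP}/\poly\cap\cl{coNP}/\poly$, then checking a uniformly random witness gives (ii) with $s=0$. Conversely, take a classical small bounded-error circuit of polynomial size, with $c$ as advice. The Goldwasser--Sipser protocol~\cite{GS} is an Arthur--Merlin protocol that accepts when the acceptance probability is at least $c$ and rejects when it is at most $c/2$, with bounded error. Reducing the error below $2^{-n}$ and fixing Arthur's coins gives a nondeterministic circuit of polynomial size. So (ii) puts both $L$ and its complement in $\cl{NP}/\poly$.
\end{proofof}

\begin{thebibliography}{99}
\small
\bibitem{Aar} S.~Aaronson. Quantum computing, postselection, and probabilistic polynomial-time. {\em Proc. R. Soc. A}, 461, 2005.
\bibitem{AKKT} S.~Aaronson, R.~Kothari, W.~Kretschmer, and J.~Thaler. Quantum lower bounds for approximate counting via Laurent polynomials. In {\em CCC}, 2020. arXiv:1904.08914.
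\bibitem{BSS} H.~Barnum, M.~Saks, and M.~Szegedy. Quantum query complexity and semi-definite programming. In {\em CCC}, 2003.
\bibitem{BBCMW} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf. Quantum lower bounds by polynomials. {\em J. ACM}, 48(4), 2001.
\bibitem{Bei} R.~Beigel. Perceptrons, PP, and the polynomial hierarchy. {\em Comput. Complexity}, 4, 1994.
\bibitem{BGM} E.~B\"ohler, C.~Gla{\ss}er, and D.~Meister. Error-bounded probabilistic computations between MA and AM. {\em J. Comput. Syst. Sci.}, 72(6), 2006.
\bibitem{BCHTV} A.~Bouland, L.~Chen, D.~Holden, J.~Thaler, and P.~N.~Vasudevan. On the power of statistical zero knowledge. In {\em FOCS}, 2017. arXiv:1609.02888.
\bibitem{BT} M.~Bun and J.~Thaler. Hardness amplification and the approximate degree of constant-depth circuits. In {\em ICALP}, 2015. arXiv:1311.1616.
\bibitem{Chen} L.~Chen. Adaptivity vs postselection. arXiv:1606.04016. Conference version in {\em ISAAC}, 2016.
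\bibitem{FR} L.~Fortnow and N.~Reingold. PP is closed under truth-table reductions. {\em Inf. Comput.}, 124(1), 1996.
\bibitem{GS} S.~Goldwasser and M.~Sipser. Private coins versus public coins in interactive proof systems. In {\em STOC}, 1986.
\bibitem{GLMWZ} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman. Rectangles are nonnegative juntas. {\em SIAM J. Comput.}, 45(5), 2016.
\bibitem{HHT} Y.~Han, L.~Hemaspaandra, and T.~Thierauf. Threshold computation and cryptographic security. {\em SIAM J. Comput.}, 26(1), 1997.
\bibitem{LY} R.~Lipton and N.~Young. Simple strategies for large zero-sum games with applications to complexity theory. In {\em STOC}, 1994.
\bibitem{MP} M.~Minsky and S.~Papert. {\em Perceptrons}. MIT Press, 1969.
\bibitem{MN} T.~Morimae and H.~Nishimura. Quantum interpretations of AWPP and APP. {\em Quantum Inf. Comput.}, 16, 2016. arXiv:1502.00067.
\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. {\em Comput. Complexity}, 4, 1994.
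\bibitem{She} A.~Sherstov. Breaking the Minsky--Papert barrier for constant-depth circuits. In {\em STOC}, 2014.
\bibitem{Tha} J.~Thaler. Lower bounds for the approximate degree of block-composed functions. In {\em ICALP}, 2016.
\bibitem{Ver} N.~Vereshchagin. On the power of PP. In {\em Structure in Complexity Theory}, 1992.
\end{thebibliography}

\appendix
\section{Formal proof for the oracle separation}

\begin{proofof}{Theorem~\ref{theo:oracle}}
Let $g_j:=\CAC_{4^j,1/2}$ for $j\ge1$. For each string $y$ of length $j$, the oracle stores a pair $(u_y,v_y)$ in the domain of $g_j$. Let $L$ be the set of all $y$ whose pair is a $1$-input. A random bit of $u_y$ is $1$ with probability at least $2^{-j}$ if $y\in L$, and at most $4^{-j}$ otherwise. Also, $y\notin L$ exactly when $v_y$ contains a $1$. So $L\in\cl{SBP}^{\Oracle}\cap\cl{coNP}^{\Oracle}$ for every such oracle.

Identify the $2^j-1$ non-zero strings of length $j$ with the nodes of a tree of depth $j-1$, in heap order. Let $L'$ contain $1^j$ when $\Ada_{g_j,j-1}$ equals $1$ on their pairs. Then $L'\in\cl{P}^L$. Theorem~\ref{theo:main} with spread $1/4$ and Lemma~\ref{lm:cac} give
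$$
\cl{PostBQP}^{\dt}(\Ada_{g_j,j-1})\ge2^{\Omega(j)}.
$$

Start with any oracle of the above form, and enumerate the polynomial-time quantum oracle machines with postselection. For each machine, choose $j$ larger than all the lengths used or queried so far. Make $j$ so large that the machine's polynomial bounds on its queries and on the logarithm of its inverse non-zero probabilities sum to less than this lower bound. With the rest of the oracle fixed, the machine on input $1^j$ is then not a postselection algorithm for $\Ada_{g_j,j-1}$. Set the pairs at length $j$ to an input on which it violates the definition. Later stages do not affect this computation, so $L'\notin\cl{PostBQP}^{\Oracle}$. Finally, $\cl{PostBQP}^{\Oracle}=\cl{PP}^{\Oracle}$, as the proof in~\cite{Aar} relativizes.
\end{proofof}

\end{document}
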